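\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rL}{{\rm L}}
\newcommand{\rW}{{\rm W}}
\newcommand{\rC}{{\rm C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large \bf A short proof of a stability estimate for non autonomous
magnetic Schr\"odinger equations}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

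\begin{abstract}
We give a short, self-contained proof of the Lipschitz stability estimate of
Cristofol and Soccorsi for a divergence free magnetic potential
$\chi(t)\ba(x)$ observed through $n$ partial Neumann traces. It uses one
weighted multiplier identity, applied once, and no extension to negative
times. We also show that the hypotheses of the original statement cannot be
met, so that it holds for a trivial reason. Our proof therefore addresses a
non-vacuous form of it, in which an a priori bound needed by the original
argument is made explicit.
\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Fix $T>0$ and a nonempty bounded open set $\Omega\subset\R^n$, $n\ge1$, whose
boundary $\Gamma$ is $\rC^2$, with outward unit normal $\nu$. A real function
$\chi$ on $[0,T]$ and a bounded, real, divergence free vector field $\ba$ on
$\Omega$ define the Hamiltonian
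\[
H_\ba(t):=(\ii\nabla+\chi(t)\ba)^2
=-\Delta+2\ii\chi(t)\,\ba\cdot\nabla+\chi(t)^2|\ba|^2 .
\]
With a prime denoting $\partial_t$, the wave function obeys
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
-\ii u'+H_\ba(t)u=0 & \text{in } Q:=(0,T)\times\Omega,\\
u=g & \text{on } (0,T)\times\Gamma,\\
u(0)=u_0 & \text{in } \Omega .
\end{array}\right.
\end{equation}
The function $\chi$ is known. The inverse problem is to recover $\ba$ from the
normal derivatives of $n$ solutions on $\Sigma^+:=(0,T)\times\Gamma^+$, where
$\Gamma^+$ is an open part of $\Gamma$.

\subsection{Existing papers}

When the whole Dirichlet to Neumann map is given, time dependent magnetic
potentials were identified up to gauge by Eskin \cite{E}, and with H\"older
stability by Kian and Soccorsi \cite{KS}. Results from finitely many
measurements follow the method of Bukhgeim and Klibanov \cite{BK}. Baudouin
and Puel \cite{BP} carried it out for an electric potential, and Cristofol and
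Soccorsi \cite{CS} for \eqref{eq} with $g=0$.

The argument of \cite{CS} first solves the direct problem in three function
spaces and reflects the solutions to $(-T,T)$. It then imports the
two-parameter Carleman estimate of \cite{BP} and applies it to two time
derivatives of the difference of the solutions. A weighted Volterra lemma is
used to combine the two inequalities, and a further lemma extracts the value
at $t=0$.

The closest later work is by Huang, Kian, Soccorsi and Yamamoto \cite{HKSY},
on time independent potentials. They avoid the reflection through a Carleman
estimate on $(0,T)$, whose error term at $t=0$ vanishes for real initial
values. Several coefficients are recovered together in \cite{BAM} and
\cite{LP}. The latter uses a reflection, a quoted Carleman estimate, a
separate lemma for $t=0$ and an energy estimate at $t=\pm T$.

The proof below remains within the method of \cite{BK}. Our splitting of the
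conjugated operator is a variant of that in \cite{BP}. From \cite{HKSY} we
take the use of a half interval, the inverse square singularity of the weight,
and the treatment of its time derivative as a remainder. The main shortcut is
to add the term $\ii sz$ to the multiplier, $z$ being the weighted unknown.
The pairing with $\ii z$, which is a separate step in \cite[Lemma 3.5]{CS},
then produces the initial value within the basic identity, with a large factor
in front. Carleman estimates displaying an initial value are known for the
wave equation \cite{BBE} and the heat equation \cite{BEG}.

\subsection{Main results}

Let $M>0$ and let $\ba_0\in(\rH^1\cap\rL^\infty)(\Omega;\R^n)$ be divergence
free. The admissible potentials are those of \cite{CS}:
\[
{\bf A}(\ba_0,M):=\{\ba\in\rH^1(\Omega;\R^n):\ \nabla\cdot\ba=0,\
\|\ba\|_{\rL^\infty}\le M,\ \ba=\ba_0\text{ on }\Gamma\}.
\]
Put $p:=\max(6,n/2+1+\varepsilon)$ with $\varepsilon>0$, so that
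$\rH^p(\Omega)\subset\rC^1(\overline\Omega)$. We call
$g\in\rC^4([0,T];\rH^1(\Omega))$ \emph{compatible} with $u_0\in\rH^p(\Omega)$
if
\begin{equation}\label{comp}
g(0)=u_0,\quad g'(0)=\ii\Delta u_0,\quad
g''(0)=2\chi'(0)\,\ba_0\cdot\nabla u_0-\Delta^2u_0\quad\text{on }\Gamma .
\end{equation}
This includes the setting of \cite{CS}, where $u_0\in\rH_0^p(\Omega)$ and
$g=0$. The condition on $\Gamma^+$, Assumption \ref{geo} below, is also that
of \cite{CS}. Given $n$ initial states, we write
$DU_0:=(\partial_{x_k}u_{0,j})_{1\le j,k\le n}$.

\begin{theorem}\label{main}
Let $\Gamma^+$ satisfy Assumption \ref{geo}, and let $\chi\in\rC^3([0,T];\R)$
with $\chi(0)=0\ne\chi'(0)$. For $j=1,\dots,n$, let
$u_{0,j}\in\rH^p(\Omega;\R)$ and let $g_j$ be compatible with $u_{0,j}$. Let
$K\subset\overline\Omega$ be a compact set, possibly $\overline\Omega$ itself,
such that
\begin{equation}\label{det}
\det DU_0(x)\ne0,\qquad x\in K .
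\end{equation}
Let $\ba,\tilde\ba\in{\bf A}(\ba_0,M)$ agree in $\Omega\setminus K$, and let
$u_j,\tilde u_j$ be the corresponding solutions of \eqref{eq} with data
$(u_{0,j},g_j)$. Suppose that, for every $j$,
\begin{equation}\label{bound}
\sum_{k=0}^2\int_0^T\big(|\partial_t^k\tilde u_j|^2
+|\nabla\partial_t^k\tilde u_j|^2\big)(t,x)\,\dd t\le N^2
\quad\text{for a.e. }x\in K .
\end{equation}
Then
\begin{equation}\label{stab}
\|\tilde\ba-\ba\|_{\rL^2(\Omega)^n}^2\le
C\sum_{j=1}^n\|\partial_\nu\partial_t^2(u_j-\tilde u_j)\|_{\rL^2(\Sigma^+)}^2,
\end{equation}
where $C$ depends only on $T,\Omega,\Gamma^+,M,\chi,K,N$ and the $u_{0,j}$.
\end{theorem}

Uniqueness follows at once.

\begin{corollary}
In the setting of Theorem \ref{main}, if $\partial_\nu(u_j-\tilde u_j)=0$ on
$\Sigma^+$ for all $j$, then $\ba=\tilde\ba$.
\end{corollary}

Theorem \ref{main} is worded differently from \cite[Theorem 1.1]{CS}. The next
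proposition is that statement with exactly its printed hypotheses and
conclusion. Its proof shows why a change is needed.

\begin{proposition}\label{printed}
Let $\Gamma^+$ and $\chi$ be as above, let $g_j=0$, and let
$u_{0,j}\in\rH_0^p(\Omega;\R)$ satisfy $\det DU_0\ne0$ throughout $\Omega$.
Then there is $C=C(T,\Omega,\Gamma^+,M,\chi,\{u_{0,j}\})$ such that, for all
$\ba,\tilde\ba\in{\bf A}(\ba_0,M)$,
\[
\|\tilde\ba-\ba\|_{\rL^2(\Omega)^n}\le C\sum_{j=1}^n\sum_{k=1,2}
\|\partial_\nu\partial_t^k(u_j-\tilde u_j)\|_{\rL^2(\Sigma^+)}^2 .
\]
\end{proposition}

\begin{proof}
The function $u_{0,1}\in\rC^1(\overline\Omega)$ is real and vanishes on
$\Gamma$, so it attains its maximum or its minimum at a point of $\Omega$. The
first row of $DU_0$ vanishes there. Hence no initial states satisfy the
hypotheses.
\end{proof}

The substance of the result is thus Theorem \ref{main}, whose proof does not
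use Proposition \ref{printed}. We add four comments.

\begin{enumerate}
\item Theorem \ref{main} covers two natural repairs of the hypotheses. One may
keep $K=\overline\Omega$, so that $\tilde\ba-\ba$ is unrestricted, and allow
$g_j\ne0$; then $u_{0,j}=x_j$ satisfies \eqref{det}. Or one may keep $g_j=0$
and take $K\subset\Omega$, with $u_{0,j}\in\rC_0^\infty(\Omega)$ equal to
$x_j$ near $K$.

\item The left side of \eqref{stab} is squared. This is the Lipschitz estimate
to which the computation in \cite[\S3.3]{CS} leads. The observations with
$k=1$ are not needed here.

\item The bound \eqref{bound} is not listed in \cite{CS}, but the argument
there relies on it. The proof of \cite[Proposition 3.3]{CS} ends by estimating
a weighted $\rL^2$ norm of $\chi\,(\tilde\ba-\ba)\cdot\nabla\tilde u''$, and
of similar terms, by that of $\tilde\ba-\ba$. The $\rH^1(\Omega)$ bounds
invoked for this do not suffice: multiplication by $\rho(t,x)$ is bounded from
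$\rL^2(\Omega)$ to $\rL^2(Q)$ exactly when $\int_0^T|\rho|^2\dd t$ is
essentially bounded. Such a hypothesis is customary, see for instance
\cite[Theorem 1]{BM}. We do not know whether it can be removed from
Theorem \ref{main}.

\item Condition \eqref{bound} involves $\tilde\ba$ only, while $\ba$ needs no
extra regularity. If $\chi$ and $\tilde\ba$ are smooth, it holds in both
situations of comment 1, with suitable $g_j$ in the first one; see
\S\ref{sec-bound}.
\end{enumerate}

\subsection{Contents}

Section \ref{sec-direct} shows that the solutions can be differentiated twice
in time, and checks \eqref{bound} for smooth data. In Section \ref{sec-stab}
we derive a differential inequality (\S\ref{sec-ip}), prove the Carleman
estimate (\S\ref{sec-carl}), and deduce Theorem \ref{main}
(\S\ref{sec-proof}).

\section{Non autonomous magnetic Schr\"odinger equations}\label{sec-direct}

\subsection{Notations}

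We write $\|\cdot\|$ and $\langle f,h\rangle=\int_\Omega f\overline h$ for the
norm and scalar product of $\rL^2(\Omega)$. The brackets also denote the
pairing of $\rH^{-1}$ with $\rH_0^1$. We regard $H=H_\ba(t)$ as an operator
from $\rH^1$ to $\rH^{-1}$. It is Hermitian on $\rH_0^1$. The diamagnetic
inequality $|\nabla|w||\le|(\ii\nabla+\chi\ba)w|$ and Poincar\'e's inequality
give
\begin{equation}\label{coer}
\langle Hw,w\rangle=\|(\ii\nabla+\chi\ba)w\|^2\ge c\|w\|_{\rH^1}^2,
\qquad w\in\rH_0^1(\Omega).
\end{equation}
The equation prescribes the time derivatives of $u$ at $t=0$, namely
\[
c_0:=u_0,\qquad c_{k+1}:=-\ii\sum_{l=0}^k\binom kl H^{(l)}(0)\,c_{k-l}.
\]
The data are \emph{compatible to order $m$} if
$g\in\rC^{m+2}([0,T];\rH^1)$ and $c_k-g^{(k)}(0)\in\rH_0^1$ for $0\le k\le m$.

\subsection{Existence, uniqueness and regularity}

\begin{lemma}\label{reg}
Let $m\ge1$ and $\chi\in\rC^{m+1}([0,T];\R)$, and let the data be compatible
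to order $m$. Then \eqref{eq} has a unique solution in
$g+\rL^2(0,T;\rH_0^1)$, and it belongs to $\rW^{m,\infty}(0,T;\rH^1)$.
\end{lemma}

\begin{proof}
The difference of two solutions lies in
$\rL^2(0,T;\rH_0^1)\cap\rH^1(0,T;\rH^{-1})$ and has constant $\rL^2$ norm,
since $H$ is Hermitian. This gives uniqueness.

After adding to $g$ a polynomial in $t$ with coefficients in $\rH_0^1$, we may
assume $g^{(k)}(0)=c_k$ for $k\le m$. Then $r=u-g$ must solve
\begin{equation}\label{req}
\ii r'=Hr+F,\quad r(0)=0,\qquad F:=Hg-\ii g'\in\rC^{m+1}([0,T];\rH^{-1}),
\end{equation}
and $F^{(k)}(0)=0$ for $k<m$. Let $r_V$ be the Galerkin solution of
\eqref{req} in a finite dimensional space $V\subset\rH_0^1$. By induction,
$r_V^{(k)}(0)=0$ for $k\le m$. For such $k$, the function $w=r_V^{(k)}$
satisfies
\[
\langle\ii w'-Hw-G,\psi\rangle=0\quad(\psi\in V),\qquad
G:=F^{(k)}+\sum_{l=1}^k\binom kl H^{(l)}r_V^{(k-l)} .
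\]
Taking $\psi=w'$ and real parts gives
\begin{equation}\label{energy}
\big(\langle Hw,w\rangle+2\re\langle G,w\rangle\big)'
=\langle H'w,w\rangle+2\re\langle G',w\rangle .
\end{equation}
Put $E:=\sum_{k\le m}\|r_V^{(k)}\|_{\rH^1}^2$. With $C$ independent of $V$, we
have $\|G'\|_{\rH^{-1}}^2\le C(1+E)$, and so
$\|G(t)\|_{\rH^{-1}}^2\le C(1+\int_0^tE)$. Integrate \eqref{energy}, use
\eqref{coer} and sum over $k$ to get $E(t)\le C(1+\int_0^tE)$. By Gronwall's
lemma, $r_V$ is bounded in $\rW^{m,\infty}(0,T;\rH_0^1)$ uniformly in $V$. Any
weak-$*$ limit point, along an increasing sequence of spaces $V$ with dense
union, solves \eqref{req}.
\end{proof}

In Theorem \ref{main} we have $c_1=\ii\Delta u_0$ and
$c_2=2\chi'(0)\,\ba\cdot\nabla u_0-\Delta^2u_0$. Both lie in $\rH^1$, because
$u_0\in\rH^6$ and $\ba,\nabla u_0\in\rH^1\cap\rL^\infty$. So \eqref{comp} is
compatibility to order $2$ for every $\ba\in{\bf A}(\ba_0,M)$, and
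\begin{equation}\label{W2}
u_j,\ \tilde u_j\in\rW^{2,\infty}(0,T;\rH^1(\Omega)).
\end{equation}

\subsection{The a priori bound for smooth data}\label{sec-bound}

This subsection only serves to show that Theorem \ref{main} is not vacuous.

\begin{lemma}\label{smooth}
If $\chi,\ba,u_0,g$ are $\rC^\infty$ up to the boundary and the data are
compatible to order $n+2$, then $\partial_t^ku$ and $\nabla\partial_t^ku$ are
bounded in $Q$ for $k\le2$.
\end{lemma}

\begin{proof}
By \eqref{req}, $\Delta r=-\ii r'+2\ii\chi\ba\cdot\nabla r+\chi^2|\ba|^2r+F$
with $F$ smooth. For $2\le q<\infty$, the Laplacian is an isomorphism from
$\rW^{2,q}\cap\rW_0^{1,q}$ onto $\rL^q$ \cite[Theorem 9.15]{GT}. Hence
$r\in\rW^{k,\infty}(0,T;\rW^{1,q})$ implies
$r\in\rW^{k-1,\infty}(0,T;\rW^{2,q})$. Moreover
$\rW^{2,q}\subset\rW^{1,q^*}$ for $1/q^*=1/q-1/(2n)$. Lemma \ref{reg} lets us
start from $(k,q)=(n+2,2)$, and $n$ steps lead to $(2,\infty)$.
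\end{proof}

For smooth $\chi,\ba,u_0$, the required compatibility holds with
$g=\sum_{k\le n+2}t^kc_k/k!$. If $u_0\in\rC_0^\infty(\Omega)$ it also holds
with $g=0$, since every $c_k$ then has compact support. Applied to
$\tilde\ba$, this justifies comment 4.

\section{Stability inequality}\label{sec-stab}

We set $L:=\ii\partial_t+\Delta$ and $[w]^2:=|w|^2+|\nabla w|^2$.

\subsection{The inverse problem}\label{sec-ip}

Fix $j$ and omit it from the notation. Let $\bb:=\tilde\ba-\ba$ and
$v:=u-\tilde u$. By \eqref{W2}, $v\in\rW^{2,\infty}(0,T;\rH_0^1)$, and
subtracting the two equations gives
\begin{equation}\label{veq}
Lv=\chi\,(2\ii\,\ba\cdot\nabla+\chi|\ba|^2)v
-\chi\,\bb\cdot\big(2\ii\nabla+\chi(\ba+\tilde\ba)\big)\tilde u .
\end{equation}
Put $y:=v''$. Evaluate \eqref{veq} and its time derivative at $t=0$, in
$\rH^{-1}$. Since $\chi(0)=0$, we find
\begin{equation}\label{init}
v(0)=v'(0)=0,\qquad y(0)=-2\chi'(0)\,\bb\cdot\nabla u_0 .
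\end{equation}
In particular $y(0)$ is real. Differentiating \eqref{veq} twice gives, with
$C=C(n,M,\chi)$,
\begin{equation}\label{ineq}
|Ly|^2\le C\sum_{k=0}^2
\big([\partial_t^kv]^2+|\bb|^2[\partial_t^k\tilde u]^2\big)
\quad\text{a.e. in }Q .
\end{equation}
Thus $y$ belongs to
$\mathcal Y:=\{y\in\rL^\infty(0,T;\rH_0^1):\ Ly\in\rL^2(Q)\}$.

Every $y\in\mathcal Y$ lies in $\rC([0,T];\rL^2)$, because
$y'\in\rL^2(0,T;\rH^{-1})$. Its primitive $Y(t):=\int_0^ty$ satisfies
$\Delta Y=\int_0^tLy-\ii(y-y(0))$, so $Y\in\rC([0,T];\rH^2\cap\rH_0^1)$ by
elliptic regularity. This defines the distribution
$\partial_\nu y=\partial_t\partial_\nu Y$. If it is not in $\rL^2(\Sigma^+)$,
its norm is taken to be infinite and the estimates below are trivial.

\subsection{Carleman estimate}\label{sec-carl}

\begin{assumption}\label{geo}
There are $\beta\in\rC^4(\overline\Omega;\R_+)$ and $\lambda,\epsilon>0$ such
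that $\inf_\Omega|\nabla\beta|>0$, $\partial_\nu\beta\le0$ on
$\Gamma\setminus\Gamma^+$, and
$\lambda|\nabla\beta\cdot\zeta|^2+D^2\beta(\zeta,\zeta)\ge\epsilon|\zeta|^2$
in $\Omega$ for all $\zeta\in\R^n$.
\end{assumption}

For example, $\beta=|x-x_0|^2$ with $x_0\notin\overline\Omega$ will do if
$\Gamma^+\supset\{x\in\Gamma:(x-x_0)\cdot\nu>0\}$.

We keep $\lambda$ fixed and put
$\phi:=\e^{\lambda\beta}-\max_{\overline\Omega}\e^{\lambda\beta}-1$. Since
$D^2\phi=\lambda\e^{\lambda\beta}
(D^2\beta+\lambda\nabla\beta\otimes\nabla\beta)$, there is $c>0$ such that
\begin{equation}\label{phi}
\phi\le-1,\quad|\nabla\phi|\ge c,\quad
D^2\phi(\zeta,\overline\zeta)\ge c|\zeta|^2\ \ (\zeta\in\C^n),\quad
\partial_\nu\phi\le0\text{ on }\Gamma\setminus\Gamma^+ .
\end{equation}
Let $\tau:=T/2$ and $Q_\tau:=(0,\tau)\times\Omega$. For $s\ge1$ the weight is
$\e^{\sigma(t)\phi(x)}$, where
\begin{equation}\label{sigma}
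\sigma(t):=\frac{s}{(1-t/\tau)^2}\ge s,\qquad
\sigma'=\frac2\tau\,s^{-1/2}\sigma^{3/2}.
\end{equation}
It decreases in $t$, from $\e^{s\phi}$ at $t=0$ to zero at $t=\tau$.

\begin{proposition}\label{carl}
There are $s_0\ge1$ and $C>0$, depending only on $T,\Omega,\phi$, such that
for all $s\ge s_0$ and all $y\in\mathcal Y$ with $y(0)$ real,
\begin{equation}\label{C}
s\|\e^{s\phi}y(0)\|^2+s\int_{Q_\tau}\e^{2\sigma\phi}[y]^2
\le C\int_{Q_\tau}\e^{2\sigma\phi}|Ly|^2
+C\|\partial_\nu y\|_{\rL^2(\Sigma^+)}^2 .
\end{equation}
\end{proposition}

\begin{proof}
First let $y\in\rW^{1,\infty}(0,\tau;\rH_0^1)\cap\rL^\infty(0,\tau;\rH^2)$,
with $y(0)$ not necessarily real. The operator
$B:=2\nabla\phi\cdot\nabla+\Delta\phi$ is skew-symmetric on $\rH_0^1$. Set
\[
z:=\e^{\sigma\phi}y,\qquad
P_1z:=\ii z'+\Delta z+\sigma^2|\nabla\phi|^2z,\qquad
P_2z:=\sigma Bz+\ii sz .
\]
Then $P_1z-P_2z=\e^{\sigma\phi}Ly+\ii(\sigma'\phi-s)z$, so for a.e.\ $t$,
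\begin{equation}\label{upper}
-2\re\langle P_1z,P_2z\rangle\le\|P_1z-P_2z\|^2
\le2\|\e^{\sigma\phi}Ly\|^2+2\|(\sigma'\phi-s)z\|^2 .
\end{equation}
Let $J(z):=\langle\ii z,Bz\rangle
=2\im\int_\Omega\overline z\,\nabla\phi\cdot\nabla z$. The left side of
\eqref{upper} is computed from
\begin{align*}
-2\re\langle P_1z,\ii z\rangle&=-(\|z\|^2)',\\
-2\re\langle\ii z',Bz\rangle&=-J(z)',\\
-2\re\langle|\nabla\phi|^2z,Bz\rangle
&=4\int_\Omega D^2\phi(\nabla\phi,\nabla\phi)|z|^2,\\
-2\re\langle\Delta z,Bz\rangle
&=4\int_\Omega D^2\phi(\nabla z,\nabla\overline z)
-\int_\Omega\Delta^2\phi\,|z|^2
-2\int_\Gamma\partial_\nu\phi\,|\partial_\nu z|^2 .
\end{align*}
The first line holds because $\Delta+\sigma^2|\nabla\phi|^2$ is symmetric, the
second because $B$ is skew-symmetric, and the third because
$\re(z\overline{Bz})=\nabla\cdot(|z|^2\nabla\phi)$. The fourth is Rellich's
identity. As $\nabla z=(\partial_\nu z)\nu$ on $\Gamma$, it is the sum of the
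two Green formulas
\begin{align*}
-4\re\langle\Delta z,\nabla\phi\cdot\nabla z\rangle
&=\int_\Omega\big(4D^2\phi(\nabla z,\nabla\overline z)
-2\Delta\phi\,|\nabla z|^2\big)
-2\int_\Gamma\partial_\nu\phi\,|\partial_\nu z|^2,\\
-2\re\langle\Delta z,(\Delta\phi)z\rangle
&=\int_\Omega\big(2\Delta\phi\,|\nabla z|^2-\Delta^2\phi\,|z|^2\big).
\end{align*}
Multiply the four lines by $s,\sigma,\sigma^3,\sigma$ respectively and add.
With
\[
\mathcal E:=s\|z\|^2+\sigma J(z),\qquad
X:=\sigma\|\nabla z\|^2+\sigma^3\|z\|^2,
\]
\eqref{phi} and \eqref{upper} give, for some $\kappa>0$ depending only on
$\phi$,
\begin{align*}
-\mathcal E'+2\kappa X\le{}&2\|\e^{\sigma\phi}Ly\|^2
+C\sigma\int_{\Gamma^+}|\partial_\nu z|^2\\
&+C\sigma'\|z\|\|\nabla z\|+C(\sigma+\sigma'^2+s^2)\|z\|^2 .
\end{align*}
By \eqref{sigma}, $\sigma'\le C\sigma^2/s$ and
$\sigma+\sigma'^2+s^2\le C\sigma^3/s$. The second line is therefore at most
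$CX/s$, hence at most $\kappa X$ for large $s$. On $\Gamma$ we have
$\sigma|\partial_\nu z|^2\le\sigma\e^{-2\sigma}|\partial_\nu y|^2
\le|\partial_\nu y|^2$. Also
$s\int_\Omega\e^{2\sigma\phi}[y]^2\le CX$, since
$\e^{\sigma\phi}\nabla y=\nabla z-\sigma z\nabla\phi$. Finally
$\mathcal E\to0$ as $t\to\tau$, because
$\|z\|_{\rH^1}=O(\sigma\e^{-\sigma})$. Integration over $(0,\tau)$ thus yields
\begin{equation}\label{Cs}
\begin{split}
s\|\e^{s\phi}y(0)\|^2+s\int_{Q_\tau}\e^{2\sigma\phi}[y]^2
\le{}&C\int_{Q_\tau}\e^{2\sigma\phi}|Ly|^2
+C\int_0^\tau\!\!\int_{\Gamma^+}|\partial_\nu y|^2\\
&+Cs\,|J(\e^{s\phi}y(0))| .
\end{split}
\end{equation}

Now let $y\in\mathcal Y$, with $y(0)$ real and
$\partial_\nu y\in\rL^2(\Sigma^+)$. For $0<h<\tau$, the averages
$y_h(t):=(Y(t+h)-Y(t))/h$ have the regularity required for \eqref{Cs}.
Averaging commutes with $\nabla$, $L$ and $\partial_\nu$, so the three
space-time integrals converge as $h\to0$. Moreover $y_h(0)\to y(0)$ in
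$\rL^2$, and also weakly in $\rH_0^1$, where it is bounded. Hence
$J(\e^{s\phi}y_h(0))\to J(\e^{s\phi}y(0))$, which is zero because $y(0)$ is
real. This proves \eqref{C}.
\end{proof}

\subsection{Global Lipschitz stability inequality: proof of
Theorem \ref{main}}\label{sec-proof}

Let $w$ be any of $v,v',\nabla v,\nabla v'$. By \eqref{init}, $w(0)=0$. As the
weight decreases in time,
\[
\e^{\sigma(t)\phi}|w(t)|\le\int_0^t\e^{\sigma(\xi)\phi}|w'(\xi)|\,\dd\xi,
\qquad\text{so}\qquad
\int_{Q_\tau}\e^{2\sigma\phi}|w|^2\le\tau^2\int_{Q_\tau}\e^{2\sigma\phi}|w'|^2 .
\]
Use this for the terms of \eqref{ineq} containing $v$. For the others, use
$\sigma\phi\le s\phi$, the bound \eqref{bound}, and $\bb=0$ outside $K$. We
get
\[
\int_{Q_\tau}\e^{2\sigma\phi}|Ly|^2
\le C\int_{Q_\tau}\e^{2\sigma\phi}[y]^2+CN^2\|\e^{s\phi}\bb\|^2,
\]
with $C$ independent of $s$. Insert this in \eqref{C}. For large $s$ the first
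term is absorbed by the left side, and \eqref{init} gives, for each $j$,
\[
s\|\e^{s\phi}\,\bb\cdot\nabla u_{0,j}\|^2\le CN^2\|\e^{s\phi}\bb\|^2
+C\|\partial_\nu\partial_t^2(u_j-\tilde u_j)\|_{\rL^2(\Sigma^+)}^2 .
\]
By \eqref{det} and compactness, there is $\mu>0$ with
$|DU_0(x)\zeta|\ge\mu|\zeta|$ for all $x\in K$ and $\zeta\in\R^n$. Summing
over $j$, we obtain
\[
(s\mu^2-nCN^2)\,\|\e^{s\phi}\bb\|^2
\le C\sum_{j=1}^n
\|\partial_\nu\partial_t^2(u_j-\tilde u_j)\|_{\rL^2(\Sigma^+)}^2 .
\]
Fix $s$ so large that, in addition, $s\mu^2\ge nCN^2+1$. Since $\e^{s\phi}$
has a positive lower bound on $\Omega$, this is \eqref{stab}. \qed

\end{document}
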